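\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\ints}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Gal}{Gal}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{prob}[equation]{Problem}
\newtheorem{remark}[equation]{Remark}
\newtheorem{question}[equation]{Question}

\begin{document}

\title{Explicit lifts of local $A_4$-extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, direct proof of Obus's theorem that $A_4$ is a local
Oort group. For $k$ algebraically closed of characteristic $2$, one
formula lifts every $A_4$-extension of $k[[s]]$ to characteristic zero.
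The lifts are all defined over $W(k)[\sqrt[3]{2}]$, which answers a
question of Obus.
\end{abstract}

\maketitle

\section{Introduction}\label{Sintro}

Our subject is the case $G = A_4$, $p = 2$ of the following problem.

\begin{prob}[The local lifting problem]
Suppose that a finite group $G$ acts faithfully on $k[[z]]$ by
$k$-automorphisms, where $k$ is algebraically closed of characteristic
$p$, and write $k[[s]]$ for the ring of invariants. Is there a discrete
valuation ring $R$ of characteristic zero, with residue field $k$, such
that this action is the reduction of an action of $G$ on $R[[Z]]$ by
$R$-automorphisms?
\end{prob}

One calls $k[[z]]/k[[s]]$ a \emph{local $G$-extension}, and says that it
\emph{lifts over $R$} if such an action exists. If all local
$G$-extensions in characteristic $p$ lift, then $G$ is a \emph{local Oort
group} for $p$. Among the groups admitting local extensions, the results
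of Chinburg--Guralnick--Harbater (\cite{CGH}) and Brewis--Wewers
(\cite{BrW}) leave as candidates only the cyclic groups, the dihedral
groups of order $2p^n$, and $A_4$ for $p=2$. The cyclic case was settled
by Obus--Wewers and Pop (\cite{OW}, \cite{Pop}). For dihedral groups, see
Bouw--Wewers (\cite{BoW}) for order $2p$ with $p$ odd, Pagot
(\cite{Pa02}, \cite{Pa25}) for the Klein four group, Weaver (\cite{We})
for order $8$, and the recent preprints \cite{Ha} and \cite{KR} for
higher powers of an odd prime. The group $A_4$ is local Oort by
\cite[Theorem 1.2]{Ob}. We reprove this in a stronger form.

\begin{theorem}\label{Tmain}
Let $k$ be an algebraically closed field of characteristic $2$. Let $R$
be a complete discrete valuation ring of characteristic zero with residue
field $k$ and absolute ramification index at least $3$, for instance
$R = W(k)[\sqrt[3]{2}]$. Then every local $A_4$-extension
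$k[[z]]/k[[s]]$ lifts over $R$. In particular, $A_4$ is a local Oort
group for $p = 2$.
\end{theorem}

The last assertion was announced by Bouw (see \cite{BoW}). Obus proves
it by induction on the ramification break. He lifts the extensions with
break $1$ or $5$ by hand, and lowers larger breaks by a deformation in
characteristic $2$. The induction step uses Harbater--Katz--Gabber covers,
the local-global principle, Pagot's theorem, and the arguments of
\cite{Pop} for gluing over a rank two valuation ring and returning to a
discrete one. A variant due to Pop needs only one base case
(\cite[Remark 5.3]{Ob}). The method does not control $R$, and
\cite[Question 5.4]{Ob} asks whether one ring works for all extensions.

Our proof needs neither the induction nor any of these tools. It uses
only Artin--Schreier theory, the conductor-discriminant formula, and basic
commutative algebra. Here is the idea. Let $\sigma$ generate the Galois
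group of the cubic subextension $k[[t]]/k[[s]]$. The three quadratic
extensions of $k[[t]]$ inside $k[[z]]$ have a common conductor $2n$, and
Artin--Schreier generators satisfying $a = \sigma(a) + \sigma^2(a)$. We
lift the first of them by a Kummer equation $Y^2 = DF$, where each of $D$
and $F$ accounts for $n$ of the $2n$ branch points, and \emph{the zeros
of $D$ are permuted by $\sigma$}. The product
$\sigma(DF)\sigma^2(DF)$ is then a Kummer generator lifting
$\sigma(a)+\sigma^2(a) = a$ again. Modulo squares it equals
$\sigma(F)\sigma^2(F)$, whose three conjugates multiply to a square. So it
defines an $A_4$-extension, and since $D$ has dropped out, there are few
enough branch points to force good reduction.

Three ingredients come from earlier work. Looking for a Kummer generator
of the shape $\sigma(F)\sigma^2(F)$ is Obus's idea
(\cite[Proposition 4.2]{Ob}), used by him for the breaks $1$ and $5$.
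Lifting a quadratic extension with half of its branch points prescribed
is Pagot's idea for the Klein four group (\cite{Pa02},
\cite[\S4]{Pa25}); he uses different equations, over a ring depending on
the conductor. Detecting good reduction by comparing discriminants is the
criterion of Kato and Green--Matignon (\cite{Ka}, \cite[I, 3.4]{GM}), and
we prove the case that we need. What we add is the cancellation of a
$\sigma$-stable half of the branch locus, and a formula that produces such
a half over a fixed ring.

\subsection{Conventions/Notation}

We fix $k$ and $R$ as in Theorem \ref{Tmain}, and a uniformizer $\pi$ of
$R$. Thus $\pi^3$ divides $2$. Let $T^3 = S$ and $t^3 = s$, and put
\[
K = \Frac(R[[S]]), \qquad L = \Frac(R[[T]]), \qquad \OO = R[[T]]_{(\pi)}.
\]
The discrete valuation ring $\OO$ has residue field $k((t))$. A bar
denotes reduction modulo $\pi$, so that $\ol{T} = t$.

By Hensel's lemma, $R$ contains a primitive cube root of unity $\zeta$.
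We write $\sigma$ both for the generator $T \mapsto \zeta T$ of
$\Gal(L/K)$ and for its reduction. For $X$ in $L$ or in $k((t))$, we
abbreviate
\[
X_i = \sigma^i(X) \qquad (i \in \ints/3).
\]

\section{$A_4$-extensions in characteristic $2$}\label{Schar2}

We first recall the standard description of the extensions to be lifted
(cf.\ \cite[\S2]{Ob}). Let $k[[z]]/k[[s]]$ be a local $A_4$-extension.
The fixed field of the Klein four subgroup is a cyclic cubic extension of
$k((s))$, so Kummer theory identifies it with $k((t))$.

\begin{lemma}\label{Lchar2}
There are a positive integer $n \equiv 0$ or $1 \pmod 3$ and a polynomial
$b \in k[t]$ such that, with $a = t^{1-2n}b^2$, the following hold.
\begin{enumerate}
\item The field $k((z))$ is generated over $k((t))$ by the roots of
  $y^2 - y = a_i$, for $i \in \ints/3$.
\item We have $a_1 + a_2 = a$.
\item The discriminant of $k[[z]]/k[[t]]$ is the ideal $(t^{6n})$.
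\end{enumerate}
\end{lemma}

\begin{proof}
Each Artin--Schreier class of $k((t))$ has a unique representative in the
$\sigma$-stable space $t^{-1}k[t^{-2}]$. Hence $k((z))/k((t))$
corresponds to a two-dimensional $\FF_2$-subspace of $t^{-1}k[t^{-2}]$.
The three subgroups of order $2$ in $A_4$ are conjugate, so $\sigma$
permutes the nonzero elements of this subspace cyclically. Taking $a$ to
be one of them gives (1) and (2).

Let $2n-1$ be the pole order of $a$. Then $t^{2n-1}a$ lies in $k[t^2]$,
so it is the square of some $b \in k[t]$. By (2), $a$ has trace zero to
$k((s))$, so none of its exponents is divisible by $3$. In particular
$3 \nmid 2n-1$, that is, $n \not\equiv 2 \pmod 3$. Finally, each $a_i$
has odd pole order $2n-1$, and therefore defines a character of conductor
$2n$. The conductor-discriminant formula (\cite[VI, \S3]{Se}) gives (3).
\end{proof}

\section{Invariant branch points}\label{Sinv}

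The zeros of the polynomial $D$ below will be the $\sigma$-stable half of
the branch locus. All we require of them is that $4T$ have a square root
modulo $D$ that is divisible by $\pi$.

\begin{lemma}\label{Linv}
Let $n \equiv 0$ or $1 \pmod 3$ be a positive integer. There exist
$D, E, Q \in R[T]$ with
\[
E^2 - 4T = DQ, \qquad D_1D_2 = D^2, \qquad \ol{D} = t^n, \qquad
\ol{E} = \ol{Q} = 0.
\]
\end{lemma}

\begin{proof}
Let $\ell = \max(1, \lfloor n/6 \rfloor)$ and
$P = S^{\ell} - \pi^{2\ell} + \pi$. The polynomial $SP^2 - \pi^4$
vanishes at $S = \pi^2$, so it equals $(S - \pi^2)U$ for some
$U \in R[S]$, and $\ol{U} = s^{2\ell}$. Put $c = 2/\pi^2 \in \pi R$ and
$E = cT^2P$. Then $\ol{E} = 0$ and
\[
E^2 - 4T = c^2\,T\,(SP^2 - \pi^4) = c^2 \cdot T \cdot (S - \pi^2) \cdot U.
\]
The factors $T$, $S - \pi^2$, and $U$ reduce to $t$, $t^3$, and
$t^{6\ell}$, and each satisfies $X_1X_2 = X^2$. Since $n$ is congruent to
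$0$, $1$, $3$, or $4$ modulo $6$, it is the sum of a subset of
$\{1, 3, 6\ell\}$. Let $D$ be the product of the corresponding factors,
and let $Q$ be $c^2$ times the product of the others.
\end{proof}

\section{Recognizing a lift}\label{Slift}

The next proposition is a version of \cite[Proposition 4.2]{Ob} in which
$F$ may be any power series with the correct reduction. We give a direct
proof.

\begin{prop}\label{Plift}
Let $k[[z]]/k[[s]]$, $n$, and $a$ be as in Lemma \ref{Lchar2}. Suppose
that $F \in R[[T]]$ satisfies $\ol{F} = t^n$, and that
\[
F_1F_2 = M^2(1 - 4A)
\]
for some $M \in L^{\times}$ and some $A \in \OO$ with $\ol{A} = a$. Let
$C$ be the integral closure of $R[[S]]$ in
\[
N = L\bigl(\sqrt{F_1F_2},\ \sqrt{F_2F_0},\ \sqrt{F_0F_1}\bigr).
\]
Then $N/K$ is an $A_4$-extension, $C \cong R[[Z]]$, and $C/R[[S]]$ is a
lift of $k[[z]]/k[[s]]$.
\end{prop}

\begin{proof}
The three radicands are permuted by $\sigma$ and their product is a
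square, so $N/K$ is Galois of degree at most $12$. Choose an extension of
the $\pi$-adic valuation of $L$ to $N$. For each $i$, the element
\[
Y = \frac12\left(1 - \frac{\sqrt{F_{i+1}F_{i+2}}}{M_i}\right) \in N
\qquad\text{satisfies}\qquad Y^2 - Y + A_i = 0.
\]
It is thus integral over $\OO$, and reduces to a root of $y^2 - y = a_i$.
By Lemma \ref{Lchar2}(1), the residue field of $N$ contains a copy of
$k((z))$, which has degree $12$ over the residue field $k((s))$ of $K$.
It follows that $[N:K] = 12$, that the valuation of $K$ extends uniquely
to $N$, and that this extension is unramified with residue field
$k((z))$. Reduction therefore gives an isomorphism
\begin{equation}\label{Egal}
\Gal(N/K) \xrightarrow{\ \sim\ } \Gal\bigl(k((z))/k((s))\bigr) = A_4.
\end{equation}

The ring $C$ is normal and finite over $R[[T]]$. We have just seen that
$\pi$ lies in only one height one prime of $C$, and has valuation $1$
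there. By normality, $\pi C$ is that prime. Hence $\ol{C} = C/\pi C$ is a
finite $k[[t]]$-subalgebra of $k[[z]]$ with fraction field $k((z))$, and
so it is free of rank $4$ over $k[[t]]$. Lift a basis of $\ol{C}$ to $C$.
The four lifts generate $C$ over $R[[T]]$ by Nakayama's lemma, and they
form a basis because $[N:L] = 4$. Let $\Delta \in R[[T]]$ be the
discriminant of this basis. By Lemma \ref{Lchar2}(3),
\begin{equation}\label{Edisc}
(\ol{\Delta}) = (t^{6n}d^2),
\end{equation}
where $d \in k[[t]] \setminus \{0\}$ is the determinant of the inclusion
$\ol{C} \subseteq k[[z]]$ with respect to $k[[t]]$-bases.

On the other hand, the elements $1$, $\sqrt{F_1F_2}$, $\sqrt{F_2F_0}$,
$\sqrt{F_0F_1}$ of $C$ are orthogonal for the trace form of $N/L$. Their
discriminant is therefore $4^4(F_0F_1F_2)^2$, and it is a multiple of
$\Delta$. The ring $R[[T]]$ is factorial, and $\pi \nmid \Delta$ by
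\eqref{Edisc}, so $\Delta$ divides $(F_0F_1F_2)^2$. Thus $\ol{\Delta}$
divides $t^{6n}$. Comparing with \eqref{Edisc} shows that $d$ is a unit,
that is, $\ol{C} = k[[z]]$.

Let $Z \in C$ reduce to $z$. Then $C$ is a complete local ring with
maximal ideal $(\pi, Z)$ and residue field $k$, so the map
$R[[Z]] \to C$ is surjective. Both rings are domains of dimension $2$, so
it is an isomorphism. The group $\Gal(N/K)$ acts on $C$ by
$R$-automorphisms with invariants $R[[S]]$, and by \eqref{Egal} this
action reduces to the given one.
\end{proof}

\section{Proof of Theorem \ref{Tmain}}\label{Sproof}

Let $k[[z]]/k[[s]]$ be a local $A_4$-extension. Take $n$ and
$a = t^{1-2n}b^2$ from Lemma \ref{Lchar2}, and $D$, $E$, $Q$ from Lemma
\ref{Linv}. Choose any $B \in R[T]$ reducing to $b$, and set
\[
F = D + 2EB + QB^2, \qquad H = D + EB.
\]
Both $F$ and $H$ reduce to $t^n$. In particular $H$ is a unit of $\OO$,
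and $\Lambda = TB^2/H^2 \in \OO$ reduces to $a$. Since $DQ = E^2 - 4T$,
we have
\[
DF = H^2 - 4TB^2 = H^2(1 - 4\Lambda).
\]
Apply $\sigma$ and $\sigma^2$ to this identity, multiply the results, and
use $D_1D_2 = D^2$. We obtain
\[
F_1F_2 = \left(\frac{H_1H_2}{D}\right)^{2}(1 - 4A),
\qquad\text{where}\quad A = \Lambda_1 + \Lambda_2 - 4\Lambda_1\Lambda_2.
\]
By Lemma \ref{Lchar2}(2), $\ol{A} = a_1 + a_2 = a$. Proposition
\ref{Plift} now shows that $k[[z]]/k[[s]]$ lifts over $R$. \qed

\begin{remark}
The degree of $F$ is in general larger than $n$. This does no harm:
because $\ol{F} = t^n$, only $n$ of its zeros lie in the open unit disc,
and the others contribute a unit of $R[[T]]$.
\end{remark}

\begin{question}
The hypothesis on the ramification of $R$ was used only to ensure that
$2/\pi^2 \in \pi R$ in Lemma \ref{Linv}. Does Theorem \ref{Tmain} remain
true when the absolute ramification index is $1$ or $2$?
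\end{question}

\end{document}
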